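\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fb}{\bar F}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Exact Moderate and Large Deviations for Functionals of Long Memory Linear Processes}

\bigskip

Claude. Autonomous unpublished manuscript

\bigskip

\textbf{Abstract}
\end{center}

Empirical distribution functions and many other statistics of a time series are sums of nonlinear functions of the observations. We find the tail asymptotics of such sums, in non-logarithmic form, for long memory linear processes with regularly varying innovations of finite variance. The function may be discontinuous and may have any power rank. The tail is the sum of a central term, which is normal or Hermite, and a term describing the nonlinear response to one large innovation. When the fluctuations are stable, the second term alone describes all larger deviations. The approximation holds from the scale of the typical fluctuations up to deviations proportional to the sample size. For functions of at most linear growth this answers a question of Peligrad, Sang, Zhong and Wu. The results are applied to the Kolmogorov--Smirnov statistic and to the estimation of value at risk.

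\section{Introduction and notations}

Let $(\xi_j)_{j\in\mathbb Z}$ be independent and identically distributed (i.i.d.) centered random variables whose tails vary regularly with index $-t$, $t>2$. Consider the long memory linear process
\begin{equation}
X_i=\sum_{j\le i}a_{i-j}\xi_j,\qquad a_k=\ell(k+1)(k+1)^{-r}>0,\quad 1/2<r<1, \label{model}
\end{equation}
where $\ell$ is slowly varying and $a_0=1$. We put $a_k=0$ for $k<0$. This paper concerns the sums
\[
H_n=\sum_{i=1}^nK(X_i),\qquad \EE K(X_0)=0.
\]
We look for an approximation of $\PP(H_n\ge x)$ whose \emph{relative} error tends to zero, in as wide a range of $x=x_n$ as possible.

For i.i.d. summands the model result is due to A. Nagaev; see S. Nagaev (1979). The tail of the sum is asymptotic to the normal tail plus $n$ times the tail of one summand. Peligrad, Sang, Zhong and Wu (2014) extended this to $S_n=\sum_{i=1}^nX_i=\sum_{j\le n}b_{nj}\xi_j$, where $b_{nj}=\sum_{i=1}^na_{i-j}$. With $\sigma_n^2=\operatorname{var}(S_n)$ and $x\ge c\sigma_n$, they proved that
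\begin{equation}
\PP(S_n\ge x)=(1+o(1))\Big[1-\Phi(x/\sigma_n)+\sum_{j\le n}\PP(b_{nj}\xi_0\ge x)\Big]. \label{linear}
\end{equation}
For $H_n$ they obtained the normal approximation in a moderate deviation zone, when $K$ has power rank one. They posed the large deviations of $H_n$ as an open problem.

Formula (\ref{linear}) has been carried over to random fields by Sang and Xiao (2018), and Wang and Samorodnitsky (2026) described the clusters of large deviations of $S_n$. Both works treat linear sums. Wu and Zhao (2008) and Mikosch and Wintenberger (2013) allow nonlinear processes, but under weak dependence. The closest work is that of Chen and Wu (2018), who proved Nagaev-type inequalities for empirical processes of linear time series. They showed these to be sharp for indicators of half lines, which have rank one, by computing the tail for a special class of innovations at levels between the normal zone and $n$. For higher ranks the literature deals with convergence in distribution. Ho and Hsing (1997) obtained normal and Hermite limits. Surgailis (2004) discovered that a bounded $K$ can produce a stable limit of index $rt$.

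Let $G(w)=\EE K(w+X_0)$, and define
\begin{equation}
\Psi_{nj}(z)=\sum_{i=1}^nG(a_{i-j}z),\qquad \Lambda_n(x)=\sum_{j\le n}\PP(\Psi_{nj}(\xi_0)\ge x). \label{Lambda}
\end{equation}
Thus $\Psi_{nj}(z)$ is the mean response of $H_n$ to a shock of size $z$ at time $j$. Our main result is that
\begin{equation}
\PP(H_n\ge x)=(1+o(1))\big[\PP(B_nZ\ge x)+\Lambda_n(x)\big], \label{main}
\end{equation}
where $Z$ is the normal or Hermite limit of $H_n/B_n$. For rank one and $x=o(n)$, the term $\Lambda_n(x)$ reduces to the linear expression in (\ref{linear}), so the open problem has a positive answer there. Elsewhere the answer takes a different form. For higher ranks the tail exponent is $rt$ instead of $t$, even if the limit law is normal. For $x$ of order $n$ the whole function $G$ enters. We know of no earlier result on the relative error of the Hermite approximation for these sums.

The proof starts from the martingale decomposition of Ho and Hsing (1997) and uses the response function of Surgailis (2004). The main new step is a reduction principle (Proposition \ref{reduction}) which fails only on an event much less likely than the deviation under study.

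Section 2 contains the results and their applications, and Section 3 the proofs. The Appendix states the known theorems that we use and proves a lemma on Hermite distributions.

We write $u_n\sim v_n$ if $u_n/v_n\to1$, and $u_n\asymp v_n$ if this ratio stays away from $0$ and $\infty$. The letters $C,c$ denote positive constants which may change from line to line. We put $u^+=\max(u,0)$, $a_x=a_{\lfloor x\rfloor}$ and $g_s(u)=(s-u)^{-r}I(u<s)$. Finally, $\Phi$ is the standard normal distribution function, $\He_m$ is the monic Hermite polynomial of degree $m$, and $I_m$ is the $m$-fold Wiener--It\^o integral on $\mathbb R$.

\section{Main Results}

The model (\ref{model}) and the following two conditions are in force everywhere.

\medskip
\textbf{Condition A.} $\EE\xi_0=0$, $\EE\xi_0^2=1$, and $\Fb(z)=\PP(|\xi_0|>z)$ is regularly varying with index $-t$, $t>2$. The limits $p_\pm=\lim_{z\to\infty}\PP(\pm\xi_0>z)/\Fb(z)$ exist. The variable $\xi_0$ has a density $f$ such that $\int|f(u+z)-f(u)|du\le C|z|^{\delta_0}$ for some $\delta_0>0$.

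\medskip
\textbf{Condition B.} $K$ is measurable, $\EE K(X_0)=0$, and $|K(u)-K(u')|\le C_K(1+|u-u'|)$ for all $u,u'$.

\medskip
The condition on $f$ holds if $f$ has bounded variation or a bounded derivative. Condition B allows the sum of any bounded measurable function and any Lipschitz function.

\subsection{General functionals}

We shall see that $G$ is real analytic. We assume that $G\not\equiv0$, so the \emph{power rank} $m=\min\{k\ge1:G^{(k)}(0)\ne0\}$ is finite. Define
\[
\kappa=G^{(m)}(0),\qquad \alpha=rt,\qquad h_m=1-m(r-1/2),\qquad h=\max(h_m,1/2,1/\alpha).
\]
Note that $\alpha>1$ and $h<1$. If $m=1$, then $h_1$ is strictly the largest of the three numbers, because $rh_1>1/2$. For $m\ge2$ let
\[
c_\pm=\int_0^\infty G(\pm s^{-r})ds,\qquad \theta=p_+(c_+^+)^\alpha+p_-(c_-^+)^\alpha .
\]
The next condition says that some large innovation pushes $H_n$ upward.

\medskip
\textbf{Condition C.} Either $m=1$ and $p_{\sgn\kappa}>0$, or $m\ge2$ and $\theta>0$.

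\medskip
Let $K^*=\sup\{G(w):w\neq0,\ p_{\sgn w}>0\}\le\infty$. We call a sequence $x_n$ \emph{admissible} if $\limsup x_n/n<K^*$. If
\begin{equation}
K(u)/|u|\to k_\pm\ \text{ as }u\to\pm\infty,\qquad p_+k_+^++p_-k_-^+>0, \label{growth}
\end{equation}
then we call every sequence admissible. We distinguish four regimes.

\begin{itemize}
\item[(I)] $m=1$. Here $B_n=|\kappa|\sigma_n$ and $Z$ is standard normal.

\item[(II)] $m\ge2$, $h_m>\max(1/2,1/\alpha)$, and $a_k=ak^{-r}(1+O(k^{-c}))$ for some $a,c>0$, as for fractionally integrated processes. Here $B_n=|\kappa|a^mn^{h_m}/m!$ and $Z=\sgn(\kappa)Z_m$, where
\[
Z_m=I_m\Big(\int_0^1g_s^{\otimes m}ds\Big)
\]
is the Hermite variable of Dobrushin and Major (1979) and Taqqu (1979).

\item[(III)] $1/2>\max(h_m,1/\alpha)$. Here $B_n=\sigma_K\sqrt n$ and $Z$ is standard normal, where $\sigma_K^2=\lim\operatorname{var}(H_n)/n$. We show that $0<\sigma_K<\infty$ under Condition C.

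\item[(IV)] $1/\alpha>\max(h_m,1/2)$. Here $B_n$ is defined by $n\Fb(1/a_{B_n})\to1$. This is the scale of the stable fluctuations.
\end{itemize}

\begin{theorem}
\label{mix} Assume Condition C and let $x=x_n$ be admissible. In regimes (I), (II) and (III), relation (\ref{main}) holds provided that $x_n\ge cB_n$ for some $c>0$. In regime (IV), if $x_n/B_n\to\infty$, then
\begin{equation}
\PP(H_n\ge x_n)=(1+o(1))\Lambda_n(x_n). \label{LD}
\end{equation}
\end{theorem}

Since the sequence is arbitrary, (\ref{main}) is uniform in $cB_n\le x\le yn$ for each $y<K^*$. Under (\ref{growth}) it is uniform in all $x\ge cB_n$.

The term $\Lambda_n$ can be evaluated. Let $\nu$ be the measure on $\mathbb R\setminus\{0\}$ with $\nu\{z:\pm z>u\}=p_\pm u^{-t}$, and put
\begin{gather*}
z_n=\frac{x_n}{na_n},\qquad J=\int_{-\infty}^1\Big(\int_0^1g_s(u)ds\Big)^tdu,\\
\psi(u,z)=\int_0^1G(zg_s(u))ds,\qquad \lambda(y)=\int_{-\infty}^1\nu\{z:\psi(u,z)\ge y\}du.
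\end{gather*}

\begin{proposition}
\label{explicit} Assume Condition C in parts (i) and (ii).\newline
(i) If $m=1$ and $c\sigma_n\le x_n=o(n)$, then
\[
\Lambda_n(x_n)\sim\sum_{j\le n}\PP(\kappa b_{nj}\xi_0\ge x_n)\sim p_{\sgn\kappa}|\kappa|^tJ\,n\Fb(z_n).
\]
(ii) If $m\ge2$, $x_n\to\infty$ and $x_n=o(n)$, then $\Lambda_n(x_n)\sim\theta\,n\Fb(1/a_{x_n})$.\newline
(iii) If $x_n/n\to y\in(0,K^*)$, then $0<\lambda(y)<\infty$ and $\Lambda_n(x_n)\sim\lambda(y)\,n\Fb(1/a_n)$.\newline
(iv) If (\ref{growth}) holds and $x_n/n\to\infty$, then
\[
\Lambda_n(x_n)\sim[p_+(k_+^+)^t+p_-(k_-^+)^t]J\,n\Fb(z_n).
\]
\end{proposition}

Comparing the two terms of (\ref{main}) locates the boundary between moderate and large deviations. Recall that $Z_2=\sum_k\lambda_k(\mathcal N_k^2-1)$, where the $\mathcal N_k$ are independent standard normal variables and $\lambda_1\ge\lambda_2\ge\dots\ge0$.

\begin{corollary}
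\label{zones} Let $y_n^*=((t-2)\ln n)^{1/2}$ in regime (I) and $y_n^*=((rt-2)\ln n)^{1/2}$ in regime (III). In regime (II) with $m=2$ and $\kappa>0$, let $y_n^*=2\lambda_1(\alpha h_2-1)\ln n$. Assume the conditions of Theorem \ref{mix} and fix $\eta>0$. If $x_n\le(1-\eta)y_n^*B_n$, then $\PP(H_n\ge x_n)\sim\PP(B_nZ\ge x_n)$. If $x_n\ge(1+\eta)y_n^*B_n$, then (\ref{LD}) holds.
\end{corollary}

The large deviation part is proved separately and needs less. It holds also on the boundaries between the regimes, and for every slowly varying $\ell$.

\begin{theorem}
\label{large} (i) Assume Condition C. If $x_n$ is admissible and $x_n\ge n^{h+c}$ for some $c>0$, then (\ref{LD}) holds. Condition C is not needed if $\liminf x_n/n>0$. In particular,
\begin{equation}
\PP(H_n\ge ny)\sim\lambda(y)\,n\Fb(1/a_n),\qquad 0<y<K^*. \label{macro}
\end{equation}
(ii) If $K$ is bounded and $y>\sup G$, then $\PP(H_n\ge ny)\le Ce^{-cn}$.
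\end{theorem}

\begin{remark}
If $K$ is bounded and $p_\pm>0$, then $K^*=\sup G$. The decay of $\PP(H_n\ge ny)$ therefore changes from polynomial to exponential at $y=K^*$.
\end{remark}

\begin{remark}
Some cases remain open. We do not treat functions of superlinear growth, nor the levels $x_n=n^{h+o(1)}$ when the maximum defining $h$ is attained more than once. If Condition C fails, we find the exact tail only at levels of order $n$ or higher.
\end{remark}

\begin{example}
Let $\xi_0$ have the standardized Student distribution with three degrees of freedom, let $\ell\equiv1$, and take $K(u)=\EE\cos X_0-\cos u$. Then $G(w)=(1-\cos w)\EE\cos X_0$, so $m=2$ and $\theta>0$. For $r=0.9$ the normal approximation ends at $(0.7\ln n)^{1/2}$ standard deviations. Beyond that point the tail is asymptotic to a constant times $nx^{-2.7}$, as long as $x=o(n)$. For $r=0.6$ the central term is the Rosenblatt tail, and it is followed by a constant times $nx^{-1.8}$.
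\end{example}

\subsection{Application to empirical processes}

Let $F_X$ and $f_X$ be the distribution function and density of $X_0$, and let $\hat F_n$ be the empirical distribution function of $X_1,\dots,X_n$. For $K(u)=I(u\le\tau)-F_X(\tau)$ we have $G(w)=F_X(\tau-w)-F_X(\tau)$. In particular $F_X$ is analytic, hence strictly increasing. If $p_->0$, then $K^*=1-F_X(\tau)$, which is the largest possible value of $H_n/n$. Our estimates are uniform in $\tau$, so they also give the tail of the Kolmogorov--Smirnov statistic. Define
\[
\Psi^*_{nj}(z)=\sup_\tau\Big|\sum_{i=1}^n[F_X(\tau-a_{i-j}z)-F_X(\tau)]\Big|.
\]

\begin{corollary}
\label{KS} Let $p_\pm>0$, $x_n\ge c\sigma_n$ and $\limsup x_n/n<1$. Then
\[
\PP(n\|\hat F_n-F_X\|_\infty\ge x_n)\sim2\Big[1-\Phi\Big(\frac{x_n}{\|f_X\|_\infty\sigma_n}\Big)\Big]+\sum_{j\le n}\PP(\Psi^*_{nj}(\xi_0)\ge x_n).
\]
If $x_n=o(n)$, the last sum is asymptotic to $\|f_X\|_\infty^tJ\,n\Fb(z_n)$.
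\end{corollary}

\subsection{Application to risk measures}

Regard the $X_i$ as losses. The value at risk at level $\beta\in(0,1)$ is $q_\beta=F_X^{-1}(\beta)$, and its usual estimate is $\hat q_\beta=\inf\{\tau:\hat F_n(\tau)\ge\beta\}$. Fix $u>0$ and put $\tau=q_\beta-u$. Then $\hat q_\beta\le\tau$ if and only if $\hat F_n(\tau)\ge\beta$. If $p_->0$, relation (\ref{macro}) for $K=I(\cdot\le\tau)-F_X(\tau)$ gives
\[
\PP(\hat q_\beta\le q_\beta-u)\sim\lambda(\beta-F_X(\tau))\,n\Fb(1/a_n).
\]
For independent data, the probability of underestimating the risk by a fixed amount decays exponentially. Here it is $n^{1-rt+o(1)}$, and the exponent can be arbitrarily close to zero although the variance is finite.

\section{Proofs}

We write $x=x_n$. By passing to subsequences, we may assume that $x/n$ and $x/B_n$ converge in $[0,\infty]$ and that
\[
\ln x/\ln n\to\gamma\le\infty .
\]
Since $B_n=n^{h+o(1)}$, we have $\gamma\ge h$ in both theorems. We use Karamata's theorem and Potter's bounds freely (Bingham, Goldie and Teugels, 1987). The letter $p$ always denotes a number in $(2,t)$.

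Let $U$ and $U'\ge0$ depend on $n$ and possibly on other indices. We write $U\prec U'$ if, for all $\eta,A>0$,
\[
\PP(|U|>n^\eta U')=O(n^{-A}),
\]
uniformly in the other indices. This relation holds \emph{on an event} $\Omega$ if $UI(\Omega)\prec U'$. It is preserved by products, and by sums and maxima of polynomially many terms. Theorem \ref{ineq}(ii) gives the following rule, which also applies on an event.

\medskip
\textbf{(F)} Let $V$ and $b$ be nonrandom. If the sum of the conditional variances of a martingale is $\prec V$ and its largest increment is $\prec b$, then the martingale is $\prec\sqrt V+b$. In particular, $\sum\zeta_j\prec\sum\EE\zeta_j+b$ for independent $\zeta_j\in[0,b]$.

\subsection{Preliminary approximations}

Put $\tr y=\min(1,|y|)$, $\phi(u)=\min(|u|,u^2)$ and $w_j=\max(1,|j|/n)^{1/2}$. We have $a_k\le Ca_l$ for $k\ge l\ge0$. Since $r>1/2$ and $t>2$, for $1\le i\le n$, $j\le i$ and large $z$,
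\begin{equation}
\begin{gathered}
a_{i-j}w_j\le Ca_{(i-j)\wedge n},\qquad b_{nj}w_j\le Cna_n,\\
\Fb(zw_j)\le Cw_j^{-p}\Fb(z),\qquad \sum_{j\le n}\Fb(zw_j)\le Cn\Fb(z).
\end{gathered} \label{weights}
\end{equation}
Let $\mathcal F_j=\sigma(\xi_k,k\le j)$ and
\[
Y_{i,l}=\sum_{k\ge l}a_k\xi_{i-k},\qquad v_l=\|Y_{i,l}\|_2=l^{1/2-r+o(1)},\qquad K_l(w)=\EE K(w+X_0-Y_{0,l}).
\]
Thus $K_0=K$ and $K_\infty=G$. The variable
\[
d_{i,l}=K_l(Y_{i,l})-K_{l+1}(Y_{i,l+1})=\EE(K(X_i)|\mathcal F_{i-l})-\EE(K(X_i)|\mathcal F_{i-l-1})
\]
is a martingale difference in $i$ for each lag $l$, and for every $L$
\begin{equation}
H_n=\sum_{l<L}\sum_{i=1}^nd_{i,l}+\sum_{i=1}^nK_L(Y_{i,L}). \label{decomp}
\end{equation}

\begin{lemma}
\label{smooth} For $l\ge1$ and $|u-u'|\le1$ we have $|K_l(u)-K_l(u')|\le C|u-u'|^{\delta_0}$. There is $k_0$ such that $\|K_l^{(k)}\|_\infty\le C^kk!$ for $k\ge1$ and $kk_0\le l\le\infty$. Consequently $G$ is analytic, $\|K_l^{(k)}-G^{(k)}\|_\infty\le C_kv_l$ for $k\ge0$ and large $l$, and
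\begin{equation}
|d_{i,l}|\le Ca_l(1+|\xi_{i-l}|),\qquad l\ge0. \label{dbound}
\end{equation}
\end{lemma}

\textbf{Proof.} By mollification, $K$ is the sum of a bounded function and a function with a bounded continuous derivative. With Condition A this gives the first claim for $K_1$, and $K_l$ is an average of translates of $K_1$.

Shifting $f$ by $\pi/u$ shows that $|\EE e^{iu\xi_0}|\le C|u|^{-\delta_0}$. Choose $k_0$ with $(k_0-1)\delta_0>2$. Let $\tilde f$ be the density of a combination of $k_0$ innovations with weights in a fixed compact subset of $(0,\infty)$. Its Fourier transform and the derivative of that transform are $O((1+|u|)^{-(k_0-1)\delta_0})$. By Plancherel's theorem, $\|\tilde f'\|_1\le C\|(1+|\cdot|)\tilde f'\|_2\le C$. Hence the density of the block $\sum_{(b-1)k_0\le k<bk_0}a_k\xi_{-k}$ has a derivative of $L^1$ norm at most $C/a_{bk_0}\le Cb$. To bound $K_l^{(k)}$, we put one derivative on each of the first $k$ blocks.

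The remaining claims follow from $G(w)=\EE K_l(w+Y_{0,l})$ and $K_{l+1}(w)=\EE K_l(w+a_l\xi_0)$. For $l<k_0$ in (\ref{dbound}) we use Condition B directly. $\lozenge$

\begin{lemma}
\label{max} Let $\|e\|^2=\sum_ke_k^2<\infty$ and $u\ge1$. With probability at least $1-Ce^{-cu}$,
\[
\Big|\sum_{k\ne j}e_k\xi_k\Big|\le u\Big(\|e\|+\sup_{k\ne j}|e_k\xi_k|\Big)\quad\text{for all }j,
\]
and the same bound holds with no index omitted.
\end{lemma}

\textbf{Proof.} Assume $\|e\|=1$. Then $\sum_k\PP(|e_k\xi_k|>1)\le1$, so the probability that $q$ or more terms exceed $1$ in modulus is at most $1/q!$. The sum of the other terms has mean in $[-1,1]$ and variance at most $1$, so Bernstein's inequality applies to it. Omitting one of these terms changes the sum by at most $1$. $\lozenge$

\begin{lemma}
\label{origin} Suppose that $m\ge2$ and $G^{(k)}(0)=0$ for $k<m$. As $l\to\infty$, uniformly in $y$,
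\begin{align}
|K_l(y)|&\le C(|y|^m+v_l^m)+l^{1-\alpha+o(1)}, \label{K0}\\
|K_l'(y)|&\le C(\tr y^{m-1}+v_l^{m-1})+l^{1-\alpha+o(1)}. \label{K1}
\end{align}
In regime (II) we also have
\begin{equation}
\big|K_l(v_ly)-\kappa v_l^m\He_m(y)/m!\big|\le Cv_l^ml^{-c}(1+|y|)^{m+1}. \label{KH}
\end{equation}
\end{lemma}

\textbf{Proof.} Write $Y=Y_{0,l}$, $v=v_l$ and $\mu_q=\EE[Y^q;|Y|\le1]$. By Theorem \ref{ineq}(i),
\begin{equation}
\PP(|Y|>u)\le l^{1-rp+o(1)}u^{-p}+2e^{-cu^2/v^2}. \label{FN}
\end{equation}
Integrating and letting $p\uparrow t$, we get $\EE[|Y|;|Y|>1]\le l^{1-\alpha+o(1)}$ and
\begin{equation}
\EE\tr Y^q\le Cv^q+l^{1-\alpha+o(1)} \label{mom}
\end{equation}
for $q\ge t$. For $q<t$, (\ref{mom}) follows from Rosenthal's inequality. Now $G^{(k)}(0)=\EE K_l^{(k)}(Y)$. Taylor's formula on $\{|Y|\le1\}$ gives, for $0\le k\le m$,
\begin{equation}
G^{(k)}(0)=\sum_{q=0}^{m-k}K_l^{(k+q)}(0)\frac{\mu_q}{q!}+O(v^{m-k+1}+l^{1-\alpha+o(1)}). \label{system}
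\end{equation}
Since $\mu_0\to1$, downward induction on $k$ yields $|K_l^{(k)}(0)|\le Cv^{m-k}+l^{1-\alpha+o(1)}$. This proves (\ref{K0}) and (\ref{K1}) for $|y|\le1$. For $|y|>1$ they follow from the boundedness of $K_l'$.

In regime (II) we have $2-\alpha<1/\alpha<h_m$, so $l^{1-\alpha+o(1)}\le v^ml^{-c}$. Let $\mathcal N$ be standard normal. For $q\le m$ we claim that $\mu_q=v^q(\EE\mathcal N^q+O(l^{-c}))$. On $\{|Y|\le vl^\eta\}$, with $\eta$ small, use the Berry--Esseen bound, whose error is $O(l^{1-p/2})$ for $p\le3$. By (\ref{FN}), the range $vl^\eta<|Y|\le1$ contributes at most
\[
l^{1-rp+o(1)}(v^{q-p}+1)=v^ql^{1-p/2+o(1)}+l^{1-rp+o(1)},
\]
which proves the claim for $p$ near $t$. By (\ref{system}), the numbers $\gamma_k=v^{k-m}K_l^{(k)}(0)$ satisfy the triangular system
\[
\sum_{q=0}^{m-k}\gamma_{k+q}\EE\mathcal N^q/q!=\kappa I(k=m)+O(l^{-c}).
\]
Without the error term its solution is $\kappa\He_m^{(k)}(0)/m!$, because $\EE\He_m^{(k)}(\mathcal N)=m!I(k=m)$. Taylor's formula now gives (\ref{KH}). $\lozenge$

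\subsection{Proof of Proposition \ref{explicit}}

We use the convergence of $\PP(\xi_0/z\in\cdot)/\Fb(z)$ to $\nu$, as $z\to\infty$, on $\nu$-continuity sets bounded away from zero.

\medskip
\noindent\textbf{Proof of part (ii).} Here $|G|\le C\phi$. Following Surgailis (2004), put
\[
\Psi(z)=\sum_{l\ge0}G(a_lz).
\]
We have $\sum_l\phi(a_l/a_x)\le Cx$, and $\phi(zu)\le|z|\phi(u)$ for $|z|\le1$. Therefore
\begin{equation}
\PP\Big(\sum_l\phi(a_l\xi_0)\ge x\Big)\le C\Fb(1/a_x),\qquad \sum_l\phi(a_lz)\le|z|^{1/r+o(1)}\ \text{ as }|z|\to\infty. \label{phi}
\end{equation}
If $k/x\to\infty$, with $k=\infty$ allowed, dominated convergence gives
\[
x^{-1}\sum_{l\le k}G(a_lz/a_x)\to\int_0^\infty G(zs^{-r})ds=c_{\sgn z}|z|^{1/r},
\]
locally uniformly in $z$. Hence
\begin{equation}
\PP(\Psi(\xi_0)\ge x)=(\theta+o(1))\Fb(1/a_x), \label{Psi}
\end{equation}
and the same is true for $\Psi_{nj}$, uniformly in $1\le j\le(1-\eta)n$. By (\ref{phi}), the indices in $[-\eta n,0]\cup((1-\eta)n,n]$ contribute at most $C\eta n\Fb(1/a_x)$ to $\Lambda_n(x)$. For $j<-\eta n$ we have $\sum_{i=1}^n\phi(a_{i-j}z)\le C_\eta na_n^2z^2/w_j^2$. By (\ref{weights}) these indices contribute at most $C_\eta n\Fb(\sqrt{x/n}/a_n)$. This is $o(n\Fb(1/a_x))$, since $r>1/2$ and $x=o(n)$. Letting $\eta\to0$ proves (ii). The same bounds show that
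\begin{equation}
\sum_{j\le n}\PP\Big(\sum_{i=1}^n\phi(a_{i-j}\xi_0)\ge x\Big)\le Cn\Fb(1/a_x). \label{phisum}
\end{equation}

\noindent\textbf{Proof of part (iii).} Fix $u<1$ and let $j=\lceil nu\rceil$. As a function of $s$, the ratio $a_{\lceil ns\rceil-j}/a_n$ converges to $g_s(u)$ in $L^1[0,1]$. Since $G$ is Lipschitz, $\Psi_{nj}(z/a_n)/n\to\psi(u,z)$ locally uniformly in $z$. Also $|\Psi_{nj}(z)|\le Cb_{nj}|z|$, so (\ref{weights}) justifies dominated convergence in $u$ and shows that $\lambda(y)<\infty$.

It remains to check that $\{\psi=y\}$ is null for $du\,\nu(dz)$, and that $\lambda(y)>0$. For fixed $z$, the function
\[
u\mapsto\psi(u,z)=\int_{(-u)^+}^{1-u}G(zs^{-r})ds
\]
is analytic on $(-\infty,0)$ and on $(0,1)$. It tends to zero at $-\infty$ and at $1$. So it takes the value $y$ at most countably often. Next choose $w$ with $G(w)>y$ and $p_{\sgn w}>0$. Then $\psi(u,w|u|^r)\to G(w)$ as $u\to-\infty$, and $\lambda(y)>0$ by the continuity of $\psi$.

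\medskip
\noindent\textbf{Proof of parts (i) and (iv).} In (iv) we have $\Psi_{nj}(zz_n)/x\to k_{\sgn z}|z|\int_0^1g_s(u)ds$, and we conclude as in (iii). The same argument, applied to $\kappa b_{nj}z$, gives the second equivalence in (i). For the first one, note that $|G(w)-\kappa w|\le C\phi(w)$. We apply (\ref{phisum}) with $\eta x$ in place of $x$, use $\Fb(1/a_x)=o(\Fb(z_n))$, and let $\eta\to0$. $\lozenge$

\medskip
In all four cases we obtain
\begin{equation}
\Lambda_n(x')\sim\Lambda_n(x)\quad\text{whenever }x'\sim x. \label{stable}
\end{equation}

\subsection{A reduction principle}

In this subsection $m\ge2$ is any integer such that $G^{(k)}(0)=0$ for $k<m$, and Condition C is not used. Let $h\le\gamma<1$. If $\gamma=h$, assume that only one of $h_m,1/2,1/\alpha$ equals $h$. Fix a sufficiently small $\eps>0$. From now on an exponent $\delta>0$ may depend on $\eps$, whereas an exponent $c$ does not. Set
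\begin{gather*}
L_0=\lceil n^\eps\rceil,\qquad L_1=\lceil n^{1-\sqrt\eps}\rceil,\qquad N=n^{\gamma+\eps^2},\qquad N_1=n^{\gamma+\eps},\\
T=n^{r(\gamma-\eps)},\qquad T^*=N^r .
\end{gather*}
We shall often use that $n\le N^\alpha$, $n\le N^2$ and $2-\alpha<1/\alpha\le\gamma$. Call an index $j$ \emph{big} if $|\xi_j|>T$. Let $\Omega_n$ be the event that
\begin{itemize}
\item[(a)] $|\xi_j|\le T^*w_j$ for all $j\le n$;
\item[(b)] no two big indices in $[-2n,n]$ are within distance $N_1$ of each other;
\item[(c)] no index in $(-L_1,0]\cup(n-L_1,n]$ is big.
\end{itemize}
We call an event \emph{negligible} if its probability is $O(n^{1-\alpha\gamma-\delta})$ for some $\delta>0$. We call a quantity \emph{small} if it is $\prec n^{\gamma-\delta}$ on $\Omega_n$ for some $\delta>0$. Define
\[
M_n=\sum_{l<L_0}\sum_{i=1}^nd_{i,l},\qquad Q_n=\sum_{i=1}^nK_{L_1}(Y_{i,L_1}),\qquad V_n=\sum_{j=1}^n\Psi(\xi_j)I(|\xi_j|>T).
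\]
These will produce the normal, the Hermite and the polynomial tail, respectively.

\begin{proposition}
\label{reduction} The complement of $\Omega_n$ is negligible, and
\[
H_n-M_n-Q_n-(V_n-\EE V_n)
\]
is small. Moreover, $M_n$ is small if $\gamma>1/2$, $Q_n$ is small if $\gamma>h_m$, and $\EE V_n$ is small if $\gamma>1/\alpha$. The estimates depend on $K$ only through $m$ and $C_K$.
\end{proposition}

\textbf{Proof.} The probabilities that (a), (b), (c) fail are at most $Cn\Fb(T^*)$, $CnN_1\Fb(T)^2$ and $2L_1\Fb(T)$. They equal $n^{1-\alpha\gamma+o(1)}$ multiplied by $n^{-\alpha\eps^2}$, $n^{-\gamma(\alpha-1)+O(\eps)}$ and $n^{\alpha\eps-\sqrt\eps}$, respectively. So $\Omega_n^c$ is negligible. All relations $\prec$ below hold on $\Omega_n$.

\medskip
\emph{Step 1: bounds for $Y_{i,l}$.} Let $1\le i,l\le n$ and $Y^*_{i,l}=\sup_{k\ge l}a_k|\xi_{i-k}|$. By Lemma \ref{max}, (a) and (\ref{weights}),
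\begin{equation}
Y_{i,l}\prec v_l+Y^*_{i,l},\qquad Y^*_{i,l}\prec(N/l)^r. \label{Y}
\end{equation}
Next we claim that
\begin{equation}
a_l|\xi_{i-l}|\tr{Y^*_{i,l+1}}\prec\beta_l:=(N/l)^r\big[\tr{l^{-r}T}+(N/(l\vee N_1))^r\big]. \label{beta}
\end{equation}
If $i-l$ is not big, this follows from (\ref{Y}) and $T\tr{l^{-r}T^*}\le T^*\tr{l^{-r}T}$. If it is big, then by (b) the preceding $N_1$ indices are not, so $Y^*_{i,l+1}\prec l^{-r}T+(N/(l\vee N_1))^r$. This proves (\ref{beta}). The sum
\[
\sum_l\beta_l\le C(N^rT^{1/r-1}+N^{2r}N_1^{1-2r})=Cn^\gamma\big(n^{r\eps^2-(1-r)\eps}+n^{2r\eps^2-(2r-1)\eps}\big)
\]
is small.

Finally, for fixed $q\ge2$ we claim that
\begin{equation}
\sum_{i=1}^n\tr{Y_{i,l}}^q\prec nv_l^q+
\begin{cases} nl^{1-\alpha}+N,& l\le N,\\ l(N/l)^{rq},& l>N.\end{cases} \label{count}
\end{equation}
By (\ref{Y}), the left side is $\prec nv_l^q+\sum_j\zeta_j$, with the independent variables
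\[
\zeta_j=\sum_{1\le i\le n,\ i-j\ge l}\tr{a_{i-j}\xi_j}^qI(|\xi_j|\le T^*w_j).
\]
By (\ref{weights}), the term with $i-j=k$ is at most $n^{o(1)}(1\wedge(N/(k\wedge n)))^{rq}$. Since $rq>1$ and there are at most $n$ terms, $\zeta_j\le n^{o(1)}N(1\wedge(N/l))^{rq-1}$. If $q<t$, then $\sum\EE\zeta_j\le Cn\sum_{k\ge l}a_k^q\le Cnv_l^q$. If $q\ge t$, we use $\tr u^q\le|u|^p\tr u^{q-p}$ and let $p\uparrow t$. This gives
\[
\sum_j\EE\zeta_j\prec nl^{1-\alpha}(1\wedge(N/l))^{rq-\alpha}.
\]
For $l>N$ the last expression is at most $l(N/l)^{rq}$, because $n\le N^\alpha$. Now (F) gives (\ref{count}).

\medskip
\emph{Step 2: splitting the lags $L_0\le l<L_1$.} Put
\[
\rho_l(u,y)=K_l(y+u)-K_l(y)-uK_l'(y)-G(u).
\]
This function and its $u$-derivative vanish at $u=0$. By Lemma \ref{smooth}, its first two $u$-derivatives are bounded by $C(\tr y+v_l)$. Hence
\begin{equation}
|\rho_l(u,y)|\le C\phi(u)(\tr y+v_l). \label{rho}
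\end{equation}
With $\rho_{i,l}=\rho_l(a_l\xi_{i-l},Y_{i,l+1})$ we have
\begin{equation}
\begin{split}
d_{i,l}={}&a_l\xi_{i-l}K_l'(Y_{i,l+1})+[\rho_{i,l}-\EE(\rho_{i,l}|\mathcal F_{i-l-1})]\\
&+[G(a_l\xi_{i-l})-\EE G(a_l\xi_0)].
\end{split} \label{three}
\end{equation}
We use (\ref{decomp}) with $L=L_1$, and sum each of the three terms over $1\le i\le n$ and $L_0\le l<L_1$. For the first two terms we apply (F) for each $l$ and add the resulting bounds.

\medskip
\emph{Step 3: the first term of (\ref{three}).} By (\ref{K1}) and (\ref{count}) with $q=2(m-1)$, the conditional variances contribute
\begin{align*}
\prec{}&\sqrt n\sum_{l=L_0}^{L_1}l^{h_m-3/2}+\sqrt n\sum_{l=L_0}^nl^{1-r-\alpha}+\sqrt n\sum_{L_0\le l\le N}l^{1/2-r-\alpha/2}\\
&+N^{3/2-r}+N^{r(m-1)}\sum_{N<l\le n}l^{1/2-rm}.
\end{align*}
A sum $\sqrt n\sum_{l=L_0}^Ll^{b-1}$ is small if $b<0$, and it is $\prec\sqrt nL^b$ otherwise. So for the first three sums only the upper ends need checking.

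The first gives $\sqrt nL_1^{h_m-1/2}$. This is small if $h_m>1/2$, and also if $h_m=1/2$, since then $\gamma>1/2$. The second gives $n^{5/2-r-\alpha}\le n^{2-\alpha}$, and the third gives at most $N^{3/2-r}$. Both are small. The last sum is $\prec N^{3/2-r}+N^{r(m-1)}n^{3/2-rm}$, and
\[
N^{r(m-1)}n^{3/2-rm}=\big(n(N/n)^{rm}\big)^{(m-1)/m}\big(n^{h_m}\big)^{1/m}.
\]
This is small, because $h_m\le\gamma$, while $rm>1$ and $\gamma<1$ imply $n(N/n)^{rm}\le n^{\gamma-c}$.

By (\ref{K1}), (\ref{Y}) and (\ref{beta}), the increments are $\prec\beta_l+(N/l)^r(v_l^{m-1}+l^{1-\alpha})$. Apart from $\sum\beta_l$, they contribute
\[
\prec N^r(1+n^{h_m-1/2}+n^{2-r-\alpha}).
\]
This is small too. Indeed, $(1-r)\gamma\ge(1-r)h_m>h_m-1/2$, since $rh_m\le2r(1-r)<1/2$. Also $(1-r)\gamma>(1-r)(2-\alpha)>2-r-\alpha$.

\medskip
\emph{Step 4: the second term of (\ref{three}).} For $1\le R\le n$ let
\[
s_l(R)^2=\EE[\phi(a_l\xi_0)^2;|\xi_0|\le R^r].
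\]
We always have $s_l(R)^2\le l^{-\min(\alpha,4r)+o(1)}$. If $\alpha\le2$, then $t<4$ and also $s_l(R)^2\prec a_l^4R^{4r-\alpha}$. Hence
\begin{equation}
\sum_{l\ge L_0}s_l(R)\prec L_0^{-c}\ \text{ if }\alpha>2,\qquad \sum_{l\ge0}s_l(R)\prec R^{1-\alpha/2}\ \text{ if }\alpha\le2. \label{sl}
\end{equation}
Put $\chi=v_{L_0}+(N/n)^{1/2}$, so that $N\chi$ is small. By (\ref{count}) with $q=2$,
\begin{equation}
\sum_{i=1}^n(\tr{Y_{i,l+1}}+v_l)^2\prec n\chi^2. \label{chi}
\end{equation}
Replace $\rho_{i,l}$ by $\rho_{i,l}I(|\xi_{i-l}|\le T^*)$. On $\Omega_n$ this affects only the conditional means. By (\ref{rho}), (\ref{chi}) and (\ref{phi}), the total change is
\[
\prec n\chi\sum_l\EE[\phi(a_l\xi_0);|\xi_0|>T^*]\prec n\chi N^{1-\alpha}\le N\chi .
\]
After the replacement, the conditional variances contribute $\prec\sqrt n\chi\sum_ls_l(N)\prec N\chi$. Each conditional mean is bounded by the square root of the conditional second moment, so it is covered by the same estimate. The uncentered increments are $\prec\beta_l+\chi\phi((N/l)^r)$ by (\ref{Y}), (\ref{beta}) and (\ref{rho}). They contribute $\prec\sum\beta_l+N\chi$. So the second term has a small sum.

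\medskip
\emph{Step 5: the third term of (\ref{three}).} Its sum is $\sum_{-L_1<j\le n}[u_j(\xi_j)-\EE u_j(\xi_j)]$, where
\[
u_j(z)=\sum_{L_0\le l<L_1,\ 1\le j+l\le n}G(a_lz).
\]
Let $R=n^{\gamma-\eps}$. By (F), (\ref{phi}) and Minkowski's inequality, the centered sum of the variables $u_j(\xi_j)I(|\xi_j|\le T)$ is
\begin{equation}
\prec R+\sqrt n\sum_{l\ge L_0}s_l(R). \label{smallpart}
\end{equation}
This is small by (\ref{sl}). Indeed, for $\alpha<2$ we have $\sqrt nR^{1-\alpha/2}\le n^{\gamma-\eps(1-\alpha/2)}$, and for $\alpha=2$ we have $\gamma>1/2$.

It remains to compare the big terms with $V_n$. For $1\le j\le n-L_1$,
\begin{equation}
|u_j(z)-\Psi(z)|\le C(L_0|z|+v_{L_1}^2z^2), \label{uj}
\end{equation}
which is $O(n^{\gamma-c})$ for $|z|\le T^*$. The other indices are not big, by (c). The number of big indices in $[1,n]$ is $\prec1+n\Fb(T)\prec n^{\alpha\eps}$. So $\sum_ju_j(\xi_j)I(|\xi_j|>T)-V_n$ is small. By (\ref{phi}) and (\ref{uj}), its mean is $\prec L_1\Fb(T)n^\gamma+n\Fb(T)n^{\gamma-c}$, which is small as well. This proves the main assertion.

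\medskip
\emph{Step 6: the remaining assertions.} By (\ref{dbound}) and (F), $M_n\prec L_0(\sqrt n+T^*)$. By (\ref{K0}) and (\ref{Y}),
\[
Q_n\prec n\big(v_{L_1}^m+(N/L_1)^{rm}+L_1^{1-\alpha}\big)\le n^{O(\sqrt\eps)}(n^{h_m}+n^{\gamma-c}+n^{2-\alpha}).
\]
By (\ref{phi}), $\EE V_n\prec n\Fb(T)n^\gamma$. Each of these bounds is small under the stated condition. $\lozenge$

\subsection{Proof of Theorem \ref{large}}

\noindent\textbf{The case $m\ge2$, $h<\gamma<1$.} By Proposition \ref{explicit}, $\Lambda_n(x)=n^{1-\alpha\gamma+o(1)}$, so negligible events have probability $o(\Lambda_n(x))$. By Proposition \ref{reduction}, $H_n-V_n$ is small. The event that $[1,n]$ contains two big indices has probability at most $(n\Fb(T))^2$. It is negligible, since $\gamma>1/\alpha$. For $x'\sim x$, the inequality $\Psi(z)\ge x'$ forces $|z|>T$. Hence, by (\ref{Psi}),
\[
\PP(V_n\ge x')\sim n\PP(\Psi(\xi_0)\ge x')\sim\Lambda_n(x).
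\]
Taking $x'=x(1\pm n^{-\delta})$ gives (\ref{LD}).

\medskip
\noindent\textbf{The case $m=1$, $\gamma<1$.} We allow any $x\ge c\sigma_n$. Choose $\gamma'<\gamma$ such that $\gamma'>\max(h_2,1/2,1/\alpha)$ and $r\gamma'>\gamma-1+r$. This is possible since $h_1\le\gamma<1$. Apply Proposition \ref{reduction} to $K(u)-\kappa u$, with $2$ and $\gamma'$ in place of $m$ and $\gamma$. The number of big indices in $[1,n]$ is $\prec1$, so $V_n\prec N$ on $\Omega_n$. Thus
\begin{equation}
H_n-\kappa S_n\prec n^{\gamma'+\eps^2}\ \text{ on }\Omega_n,\qquad \PP(\Omega_n^c)=O(n^{1-\alpha\gamma'})=o(n\Fb(z_n)). \label{rankone}
\end{equation}
Apply Theorem \ref{known}(i) to the innovations $\sgn(\kappa)\xi_j$, at the levels $x(1\pm n^{-\delta})/|\kappa|$. By Proposition \ref{explicit}(i) and relation (\ref{shift}) in the Appendix, we obtain (\ref{main}). If $\gamma>h_1$, the normal term is $o(\Lambda_n(x))$, and (\ref{LD}) follows.

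\medskip
\noindent\textbf{The case $1\le\gamma<\infty$, for any rank.} Here $z_n=n^{\gamma-1+r+o(1)}$ and, by Proposition \ref{explicit},
\[
\Lambda_n(x)=n^{1+o(1)}\Fb(z_n)\le n^{1-\alpha+o(1)}.
\]
In this case we set $T=z_nn^{-2\eps}$, $T^*=z_nn^{\eps^2}$ and $L=\lceil n^{1-\eps}\rceil$. Let $\Omega_n'$ be the event that $|\xi_j|\le T^*w_j$ for all $j\le n$, and that $|\xi_j|>Tw_j$ for at most one $j\le n$. Denote this index by $j^*$, with $j^*=n$ if there is none. By (\ref{weights}), $1-\PP(\Omega_n')=o(\Lambda_n(x))$ for small $\eps$.

On $\Omega_n'$, (\ref{dbound}) and (F) show that the double sum in (\ref{decomp}) is
\[
\prec L^{1-r}(\sqrt n+T^*)\prec xn^{\eps^2-(1-r)\eps}.
\]
The terms of $\Psi_{nj^*}(\xi_{j^*})$ with $i-j^*<L$ have a sum obeying the same bound. By Lemma \ref{max},
\[
Y_{i,L}-a_{i-j^*}\xi_{j^*}I(i-j^*\ge L)\prec v_L+a_LT\prec xn^{-1-\eps}.
\]
Since $G$ is Lipschitz and $\|K_L-G\|_\infty\le Cv_L$, we conclude that
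\begin{equation}
H_n-\Psi_{nj^*}(\xi_{j^*})\prec xn^{-\delta}\quad\text{on }\Omega_n'. \label{onejump}
\end{equation}
On $\Omega_n'$ we also have $|\Psi_{nj}(\xi_j)|\le Cb_{nj}w_jT=o(x)$ for $j\ne j^*$. So, up to $o(\Lambda_n(x))$, the probability $\PP(H_n\ge x)$ lies between the two values of
\[
\PP\big(\Psi_{nj}(\xi_j)\ge x(1\pm n^{-\delta/2})\text{ for some }j\big).
\]
By independence and (\ref{stable}), both are asymptotic to $\Lambda_n(x)$.

\medskip
\noindent\textbf{The case $\gamma=\infty$.} Now $n=x^{o(1)}$ and $\Lambda_n(x)=x^{-t+o(1)}$. Define $\Omega_n'$ and $j^*$ with $T=x^{3/4}$ and $T^*=\infty$. Then $1-\PP(\Omega_n')\le x^{-3t/2+o(1)}$. By Condition B and Lemma \ref{max} with $u=x^{1/8}$,
\[
|H_n-\Psi_{nj^*}(\xi_{j^*})|\le C\sum_{i=1}^n(1+|X_i-a_{i-j^*}\xi_{j^*}|)\le Cnx^{7/8}
\]
on $\Omega_n'$, outside an event of probability $Cn\exp(-cx^{1/8})$. We finish as before. This completes part (i).

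\medskip
For part (ii), fix $L$ so large that $\sup K_L<y$. Then apply Azuma's inequality to each of the $L$ martingales in (\ref{decomp}), whose increments are bounded. $\lozenge$

\subsection{Proof of Theorem \ref{mix}}

Regime (I) was covered in the last proof. By Theorem \ref{large} we may therefore assume that $m\ge2$ and $\gamma=h$. We use the notation of Proposition \ref{reduction}. Negligible events again have probability $o(\Lambda_n(x))$.

In regime (IV), both $M_n$ and $Q_n$ are small. Since $\alpha<2$, the argument for (\ref{smallpart}) applies with all lags $l\ge0$. It shows that the centered sum of $\Psi(\xi_j)I(|\xi_j|\le T)$, $1\le j\le n$, is small. Hence
\[
H_n-\sum_{j=1}^n[\Psi(\xi_j)-\EE\Psi(\xi_0)]
\]
is small. By (\ref{Psi}), applied to $\Psi$ and $-\Psi$, the summands have balanced regularly varying tails of index $-\alpha$. Theorem \ref{known}(ii) gives (\ref{LD}).

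In regimes (II) and (III) we need to couple the central part with $Z$, independently of the large innovations. Let $\mathcal B=\sigma(\xi_jI(|\xi_j|>T),1\le j\le n)$.

\begin{proposition}
\label{coupling} In regimes (II) and (III), on an extension of the probability space, there is a copy of $Z$ independent of $\mathcal B$ such that $|H_n-B_nZ-V_n|\le n^{h-\delta}$ outside a negligible event.
\end{proposition}

\textbf{Proof.} For each big $j\in[1,n]$, replace $\xi_j$ by an independent draw from the law of $\xi_0$ given $|\xi_0|\le T$. Keep the other innovations, and call the resulting sequence $\xi'$. Its terms are independent, and it is independent of $\mathcal B$. Since $h>1/\alpha$, outside a negligible event $\xi$ and $\xi'$ differ in at most one coordinate, and by at most $2T^*$. By Proposition \ref{reduction} it suffices to approximate $Q_n$ in regime (II), and $M_n$ in regime (III).

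\medskip
\emph{Regime (II).} Since $rh<1/2$, we can fix $p<t$ and $\eta>0$, independently of $\eps$, such that
\[
p(1/2-\eta)-\eta>\alpha h,\qquad T^*=o(n^{1/2-\eta}).
\]
Let $n'=\lfloor n^{1+\eta}\rfloor$. By Theorem \ref{couple}(i) and Markov's inequality, there are independent standard normal variables $\mathcal N_j$ such that
\begin{equation}
\max_{-n'\le k\le n}\Big|\sum_{j=-n'}^k(\xi_j-\mathcal N_j)\Big|\le Cn^{1/2-\eta} \label{KMT}
\end{equation}
outside a negligible event. The same then holds with $\xi'$ in place of $\xi$. That statement depends only on the joint law of $\xi'$ and $(\mathcal N_j)$. So we may redraw $(\mathcal N_j)$ from its conditional law given $\xi'$, using fresh randomness. The new sequence is independent of $\mathcal B$ and still satisfies (\ref{KMT}). Write $\mathcal N_j=\sqrt n(W(j/n)-W((j-1)/n))$, where $W$ is a two-sided Brownian motion independent of $\mathcal B$. We define $Z_m$ from $W$.

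Let $L=L_1$ and $\tilde Y_i=a\sum_{l=L}^{n'}l^{-r}\mathcal N_{i-l}$, and let $\tilde v^2$ be its variance. The sequence $a_l-al^{-r}I(l\le n')$, $l\ge L$, has $\ell^2$ norm $O(v_Ln^{-c})$. Hence $\tilde v=v_L(1+O(n^{-c}))$. We apply Lemma \ref{max} to this sequence, and then sum by parts using (\ref{KMT}). Outside a negligible event,
\[
Y_{i,L}-\tilde Y_i\prec v_Ln^{-c}+L^{-r}n^{1/2-\eta}\prec v_Ln^{-c}.
\]
Also $\tilde Y_i\prec v_L$. By (\ref{KH}), outside a negligible event,
\begin{equation}
Q_n-\frac{\kappa}{m!}\sum_{i=1}^n\tilde v^m\He_m(\tilde Y_i/\tilde v)\prec nv_L^mn^{-c}\le n^{h-c+O(\sqrt\eps)}. \label{QH}
\end{equation}

For $l=\lceil ns\rceil-\lceil nu\rceil$ put $g_{n,s}(u)=(l/n)^{-r}I(L\le l\le n')$. Then $\tilde Y_{\lceil ns\rceil}=an^{1/2-r}I_1(g_{n,s})$, so the sum in (\ref{QH}) equals $a^mn^hI_m(\int_0^1g_{n,s}^{\otimes m}ds)$. Choose $b>0$ with $r-b>1/2$ and $m(2r+2b-1)<1$. Let $\bar g_s(u)=g_s(u)(|s-u|^b+|s-u|^{-b})$.

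We have $g_{n,s}\le Cg_s$ everywhere. If $2L/n\le s-u\le n^\eta/2$, then $g_{n,s}(u)=g_s(u)(1+O(1/L))$. Outside this range $g_s(u)\le Cn^{-\delta}\bar g_s(u)$. Therefore
\[
|g_{n,s}^{\otimes m}-g_s^{\otimes m}|\le Cn^{-\delta}\bar g_s^{\otimes m}.
\]
Moreover $\int\bar g_s\bar g_{s'}du\le C|s-s'|^{1-2r-2b}$, and the $m$-th power of this bound is integrable on $[0,1]^2$. It follows that $I_m(\int_0^1g_{n,s}^{\otimes m}ds)-Z_m$ has $L^2$ norm $O(n^{-\delta})$. All $L^q$ norms are equivalent on a Wiener chaos, so this difference is $\prec n^{-\delta}$. With (\ref{QH}), this proves the claim.

\medskip
\emph{Regime (III).} By Taylor's formula, (\ref{K1}) and (\ref{mom}),
\begin{align*}
\|d_{l,l}\|_2&\le a_l\|K_l'(Y_{l,l+1})\|_2+C\|\phi(a_l\xi_0)\|_2\\
&\le l^{o(1)}\big(l^{h_m-3/2}+l^{-\min(\alpha/2,2r)}\big)\le Cl^{-1-c}.
\end{align*}
So $D=\sum_ld_{l,l}$ converges in $L^2$. Orthogonality of martingale differences then gives $\operatorname{var}(H_n)/n\to\EE D^2=\sigma_K^2$.

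To see that $\sigma_K>0$, let $G_l(w)=\EE K(w+X_l-a_l\xi_0)$. Then $\EE(d_{l,l}|\xi_0)=G_l(a_l\xi_0)$ and $G(w)=\EE G_l(w+a_l\xi_0)$. For $l\ge2k_0$ the functions $G_l''$ are uniformly bounded, so $|G-G_l|\le Ca_l^2$. For the other $l$ this bound follows from Condition B. Thus $\EE(D|\xi_0)=\Psi(\xi_0)+O(1)$, which is unbounded since $\theta>0$.

Now put
\[
D_j(z)=\sum_{l<L_0}\big[K_l(Y_{j+l,l+1}+a_lz)-K_{l+1}(Y_{j+l,l+1})\big].
\]
This random function is $\mathcal F_{j-1}$-measurable, it has mean zero under the law of $\xi_0$, and $|D_j(z)|\le CL_0(1+|z|)$. Since $D_j(\xi_j)=\sum_{l<L_0}d_{j+l,l}$, the sums $M_n$ and $\sum_{j=1}^nD_j(\xi_j)$ differ by $O(L_0^2T^*)$ on $\Omega_n$.

We next control the conditional variances. Let $\varsigma(\mathbf y)$ be the standard deviation of $\sum_{l<L_0}K_l(y_l+a_l\xi_0)$. Then $\varsigma\le CL_0$, and the conditional variance of $D_j(\xi_j)$ is $\varsigma^2(\mathbf Y_j)$, where $\mathbf Y_j=(Y_{j+l,l+1})_{l<L_0}$. Suppose that $\max_l|y_l-y_l'|=u\le1$. By Condition A we can couple two copies $\xi,\tilde\xi$ of $\xi_0$ so that $y_0+\xi=y_0'+\tilde\xi$ with probability at least $1-Cu^{\delta_0}$. On this event the terms with $l=0$ agree, and each other pair differs by $O(u^{\delta_0})$, by Lemma \ref{smooth}. Off this event we use Condition B and H\"older's inequality. We obtain
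\[
|\varsigma^2(\mathbf y)-\varsigma^2(\mathbf y')|\le CL_0^2\max_l|y_l-y_l'|^c .
\]
Let $L_2=\lceil n^{3/4}\rceil$, and subtract $Y_{j+l,L_2}$ from the $l$-th coordinate of $\mathbf Y_j$. The subtracted variables have $L^2$ norm $v_{L_2}$. As in (\ref{Y}), they are $\prec n^{-c}$ on $\Omega_n$. So $\varsigma^2(\mathbf Y_j)$ and its mean change by $\prec n^{-c}$. The new vectors are $L_2$-dependent. We apply (F) along each residue class modulo $L_2$ and get, on $\Omega_n$,
\begin{equation}
\sum_{j=1}^n\varsigma^2(\mathbf Y_j)-n\sigma_K^2\prec L_0^2\sqrt{nL_2}+n^{1-c}+nL_0^{-c}\prec n^{1-\delta}. \label{cv}
\end{equation}
The term $nL_0^{-c}$ comes from $\EE\varsigma^2(\mathbf Y_j)=\|\sum_{l<L_0}d_{l,l}\|_2^2$.

Let $\mathcal G_j=\mathcal B\vee\sigma(\xi_k',k\le j)$, which contains $\mathcal F_j$, and put
\[
D_j'=D_j(\xi_j')-\EE(D_j(\xi_j')|\mathcal G_{j-1}).
\]
These martingale differences are bounded by $CL_0T$. Each subtracted mean is $O(L_0T\Fb(T))$, and $n\Fb(T)\to0$. So $M_n-\sum_{j=1}^nD_j'$ is small. The conditional variance of $D_j'$ is $\varsigma^2(\mathbf Y_j)+O(L_0^2T^{2-p})$.

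By Theorem \ref{couple}(ii), $\sum_{j=1}^nD_j'=W(\tau_n)$, where $W$ is independent of $\mathcal G_0\supset\mathcal B$. By the Burkholder--Rosenthal inequality, for every $q\ge2$,
\[
\Big\|\tau_n-\sum_{j=1}^n\EE(D_j'^2|\mathcal G_{j-1})\Big\|_q\le C_q\big(\sqrt nL_0^2T+n^{1/q}L_0^2T^2\big).
\]
Since $T\le n^{r/2}$, this and (\ref{cv}) show that $\tau_n-n\sigma_K^2\prec n^{1-\delta}$ on $\Omega_n$. By the reflection principle, $W(\tau_n)-W(n\sigma_K^2)$ is small. We take $Z=W(n\sigma_K^2)/B_n$. $\lozenge$

\medskip
We now complete the proof of Theorem \ref{mix}. Put $\bar\Phi(y)=\PP(Z\ge y)$ and $\Gamma=\Psi(\xi_0)/B_n$. By Proposition \ref{coupling}, (\ref{stable}) and (\ref{shift}), it is enough to prove that
\begin{equation}
\PP(Z+V_n/B_n\ge y)\sim\bar\Phi(y)+\theta\pi(y),\qquad \pi(y)=n\Fb(1/a_{yB_n}), \label{conv}
\end{equation}
for $c\le y=n^{o(1)}$. The occurrence of two big indices in $[1,n]$ is negligible, and $Z$ is independent of $\mathcal B$. So the left side equals
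\[
(1+o(1))\big\{\bar\Phi(y)+n\EE[\bar\Phi(y-\Gamma);|\xi_0|>T]\big\}+o(\pi(y)).
\]
If $y$ is bounded, then $\bar\Phi(y)$ stays away from zero by Lemma \ref{Hermite}, while all other terms tend to zero.

Suppose that $y\to\infty$. Fix $\eta\in(0,1)$ and $q>2\alpha+1$. By Potter's bounds, $\pi(1/y)\le Cy^{2\alpha+1}\pi(y)$. We split the expectation according to the size of $\Gamma$, and use (\ref{Psi}).

On $\{\Gamma\le1/y\}$, Lemma \ref{Hermite} gives $\bar\Phi(y-\Gamma)\le2^q\bar\Phi(y)+C(\Gamma^+)^q$. By Karamata's theorem, this part contributes at most
\[
2^qn\Fb(T)\bar\Phi(y)+Cy^{-q}\pi(1/y)=o(\bar\Phi(y)+\pi(y)).
\]
The range $1/y<\Gamma\le(1-\eta)y$ contributes at most $C\bar\Phi(\eta y)\pi(1/y)$. This is $o(\pi(y))$, since $Z$ has moments of all orders. The range $\Gamma>(1-\eta)y$ contributes at most $(\theta+o(1))(1-\eta)^{-\alpha}\pi(y)$. Since $\Gamma>y$ forces $|\xi_0|>T$, it contributes at least
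\[
\bar\Phi(-\eta y)\,n\PP(\Gamma\ge(1+\eta)y)\sim\theta(1+\eta)^{-\alpha}\pi(y).
\]
Letting $\eta\to0$ proves (\ref{conv}). $\lozenge$

\subsection{Proof of Corollary \ref{zones}}

Write $x=yB_n$. Put $b=t/2-1$ in regime (I), and $b=\alpha h-1$ in the other two cases. By Proposition \ref{explicit},
\[
\ln\Lambda_n(x)=-(b+o(1))\ln n+O(\ln(2+y)).
\]
As $y\to\infty$, $\ln\PP(Z\ge y)$ is asymptotic to $-y^2/2$ for normal $Z$, and to $-y/(2\lambda_1)$ for $Z_2$. Comparing the two terms of (\ref{main}) gives the result. $\lozenge$

\subsection{Proof of Corollary \ref{KS}}

Take a grid consisting of the quantiles $F_X^{-1}(k/n)$, $0<k<n$, and a maximum point of $f_X$. By monotonicity, restricting $\tau$ to this grid changes $n\|\hat F_n-F_X\|_\infty$ and $\Psi^*_{nj}(z)$ by at most $1$. The events $\Omega_n$ and $\Omega_n'$ do not depend on $K$, and the estimates (\ref{rankone}) and (\ref{onejump}) depend on $K$ only through $C_K$. So they hold simultaneously on the grid, with $\kappa=-f_X(\tau)$ in (\ref{rankone}), where $\kappa=0$ is allowed. This gives
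\begin{align*}
n\|\hat F_n-F_X\|_\infty-\|f_X\|_\infty|S_n|&\prec xn^{-\delta}\quad\text{on }\Omega_n,\ \text{ if }\gamma<1,\\
n\|\hat F_n-F_X\|_\infty-\Psi^*_{nj^*}(\xi_{j^*})&\prec xn^{-\delta}\quad\text{on }\Omega_n',\ \text{ if }\gamma=1.
\end{align*}
The proof of Theorem \ref{large} now applies, with Theorem \ref{known}(i) used for both $S_n$ and $-S_n$, once we have the analogue of Proposition \ref{explicit} for $\Psi_{nj}^*$.

For $x=o(n)$ we have $\Psi^*_{nj}(z)=\|f_X\|_\infty b_{nj}|z|+O(\sum_{i=1}^n\phi(a_{i-j}z))$, and the proof of part (i) applies. For $x/n\to y\in(0,1)$, the proof of part (iii) applies with
\[
\psi^*(u,z)=\sup_\tau\Big|\int_0^1[F_X(\tau-zg_s(u))-F_X(\tau)]ds\Big|.
\]
The supremum is attained and $F_X$ is strictly increasing. Hence $\psi^*$ is strictly increasing in $|z|$ on each half line, and its level sets are null. For $u<0$ it tends to $1$ as $|z|\to\infty$, so the limiting constant is positive. $\lozenge$

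\section{Appendix}

Part (i) of the first theorem is the Fuk--Nagaev inequality (S. Nagaev, 1979, Corollary 1.8). Part (ii) is the inequality of Freedman (1975), applied to the supermartingale differences $\min(\pm d_i,b)$. Both extend to series converging in $L^2$.

\begin{theorem}
\label{ineq} (i) For independent centered $\zeta_i$, $p\ge2$ and $u>0$,
\[
\PP\Big(\Big|\sum\zeta_i\Big|\ge u\Big)\le C_pu^{-p}\sum\EE|\zeta_i|^p+2\exp\Big(-c_pu^2\Big/\sum\EE\zeta_i^2\Big).
\]
(ii) For square integrable martingale differences $(d_i,\mathcal G_i)$ and $u,V,b>0$,
\[
\PP\Big(\Big|\sum d_i\Big|\ge u,\ \sum\EE(d_i^2|\mathcal G_{i-1})\le V,\ \max|d_i|\le b\Big)\le2e^{-u^2/(2V+2bu)}.
\]
\end{theorem}

In the next theorem, part (i) is from Peligrad, Sang, Zhong and Wu (2014); it is Corollary 2.4 in the arXiv version. Part (ii) goes back to Heyde (1968); see also Denisov, Dieker and Shneer (2008).

\begin{theorem}
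\label{known} (i) In the model (\ref{model}), let $\xi_0$ be centered, with a finite moment of order larger than $2$ and a regularly varying right tail of index $-t$, $t>2$. Then (\ref{linear}) holds for every sequence $x\ge c\sigma_n$.\newline
(ii) Let $\zeta_j$ be i.i.d. and centered. Suppose that $\PP(|\zeta_1|>x)$ is regularly varying with index $-\alpha$, $1<\alpha<2$, and that $\PP(\zeta_1>x)/\PP(|\zeta_1|>x)$ has a positive limit. If $n\PP(|\zeta_1|>x_n)\to0$, then $\PP(\sum_{j=1}^n\zeta_j\ge x_n)\sim n\PP(\zeta_1\ge x_n)$.
\end{theorem}

We use two couplings. The first is Sakhanenko's theorem; see Shao (1995). The second is the Skorokhod embedding (Hall and Heyde, 1980, Theorem A.1), where at step $j$ one embeds the conditional law of $d_j$ given $\mathcal G_{j-1}$.

\begin{theorem}
\label{couple} The following hold on an extension of the probability space.\newline
(i) If $\xi_1,\dots,\xi_n$ are i.i.d. with mean $0$, variance $1$ and a finite moment of order $p>2$, there are independent standard normal $\mathcal N_j$ such that
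\[
\EE\max_{k\le n}\Big|\sum_{j\le k}(\xi_j-\mathcal N_j)\Big|^p\le C_pn\EE|\xi_1|^p .
\]
(ii) Let $(d_j,\mathcal G_j)$ be bounded martingale differences. There are a Brownian motion $W$ independent of $\mathcal G_0$ and times $0=\tau_0\le\tau_1\le\cdots$, adapted to a larger filtration $(\mathcal G_j')$, such that $\sum_{k\le j}d_k=W(\tau_j)$ and
\[
\EE((\tau_j-\tau_{j-1})^q|\mathcal G_{j-1}')\le C_q\EE(|d_j|^{2q}|\mathcal G_{j-1}),\qquad q\ge1.
\]
For $q=1$ there is equality, with $C_1=1$.
\end{theorem}

The last lemma turns a coupling error into a relative error for tails. It rests on negative moments of the Malliavin derivative of $Z_m$, which were established by Moldavskaya (2026). We include a short direct proof of the case needed here.

\begin{lemma}
\label{Hermite} Let $Z$ be standard normal, or $Z=\pm Z_m$ with $m\ge2$ and $h_m>1/2$. Then $\bar\Phi(y)=\PP(Z\ge y)$ is positive for all $y$, and $\bar\Phi^{1/q}$ is Lipschitz for every $q>1$. Consequently, for all $\delta,A>0$, uniformly in $y$ and $|u|\le n^{-\delta}$,
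\begin{equation}
\bar\Phi(y+u)=(1+o(1))\bar\Phi(y)+O(n^{-A}). \label{shift}
\end{equation}
\end{lemma}

\textbf{Proof.} The first two claims are elementary for the normal law, so let $Z=\pm Z_m$. Condition on the frequencies of the white noise in $[-R,R]$. By the spectral representation of $Z_m$ (Taqqu, 1979), its conditional expectation is $\int_0^1v^m\He_m(X(s)/v)ds$. Here $X$ is a stationary Gaussian process with spectral density $c|\lambda|^{2r-2}I(|\lambda|\le R)$, and its variance $v^2$ tends to infinity with $R$. For $0<b<R$, the function $\sin(bs)/(bs)$ lies in the Cameron--Martin space of $X$. Letting $b\to0$, we see that the support of $X$ in $C[0,1]$ contains all constants. Since $\He_m$ takes both signs and $v$ is arbitrarily large, $Z_m$ is unbounded above and below. Thus $\bar\Phi>0$.

Let $\mathcal D$ denote the Malliavin derivative. Fix $k$, and choose nonnegative, nonzero functions $\vartheta_1,\dots,\vartheta_k\in C_c^\infty(0,1)$ with disjoint supports. Abel's equation
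\[
\int_0^s(s-u)^{-r}e_i(u)du=\vartheta_i(s),\qquad 0\le s\le1,
\]
has a bounded solution $e_i$, which we extend by zero outside $[0,1]$. For $i\ne j$,
\[
\mathcal D_{e_i}\mathcal D_{e_j}Z_m=m(m-1)I_{m-2}\Big(\int_0^1\vartheta_i(s)\vartheta_j(s)g_s^{\otimes(m-2)}ds\Big)=0,
\]
while $\mathcal D_{e_i}^mZ_m=m!\int\vartheta_i^m>0$.

Write the projection of the white noise on the span of the $e_i$ as $\sum u_ie_i$. The $e_i$ are linearly independent, so $(u_1,\dots,u_k)$ has a bounded density. This vector is independent of the orthogonal part of the noise. Given that part, $\mathcal D_{e_i}Z_m$ is a polynomial in $u_i$ alone, of degree $m-1$, with a nonrandom leading coefficient. The set where its modulus is at most $\eta$ has length $O(\eta^{1/(m-1)})$. Hence
\[
\PP(\|\mathcal DZ_m\|\le\eta)\le C_k\eta^{k/(m-1)}.
\]
As $k$ is arbitrary, $\|\mathcal DZ\|^{-1}$ has moments of all orders. So does the Skorokhod integral $U$ of $\mathcal DZ/\|\mathcal DZ\|^2$, and $Z$ has the density $\EE[I(Z>y)U]$ (Nualart, 2006, Section 2.1). By H\"older's inequality this density is at most $\|U\|_q\bar\Phi(y)^{1-1/q}$. Therefore $\bar\Phi^{1/q}$ is Lipschitz.

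For (\ref{shift}), take $q>\max(1,2A/\delta)$. If $\bar\Phi(y)^{1/q}\ge n^{-\delta/2}$, then $\bar\Phi(y+u)/\bar\Phi(y)\to1$. Otherwise both tails are $O(n^{-A})$. $\lozenge$

\end{document}
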